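\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iio}{\int_\tau^T\!\!\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\Del}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\tm}{T_{\max}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks
\begin{document}
\title{Boundedness of large radial solutions to a doubly degenerate\\
nutrient taxis system in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
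We study the no-flux problem for
\[
 \left\{\begin{array}{l}
 u_t=\na\cdot(uv\na u)-\chi\na\cdot(u^2v\na v)+\ell uv,\\[1mm]
 v_t=\Del v-uv,
 \end{array}\right.
\]
with arbitrary $\chi\ge0$ and $\ell\ge0$. In a ball of any dimension $n\ge3$, all radially symmetric data
$0\le u_0\in C^0$ with $u_0\not\equiv0$ and $0<v_0\in W^{1,\infty}$ are shown to generate a global bounded solution,
which converges uniformly and exponentially to a steady state $(u_\infty,0)$. No smallness condition is imposed.
The same holds for all data, symmetric or not, in a neighborhood of the radial ones.

The proof rests on one-sided estimates for $v_r$ and $\Del v$ of differential Harnack type. These yield a Hardy
inequality with the degenerate weight $v$, without any lower bound on $v$ being known.\\[5pt]
{\bf Key words:} chemotaxis, degenerate diffusion, boundedness, differential Harnack inequality\\
{\bf MSC 2020:} 35B45 (primary); 35A01, 35B40, 35K65, 92C17
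\end{abstract}

\section{Introduction}
We ask whether large solutions of
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\na\cdot(uv\na u)-\chi\na\cdot(u^2v\na v)+\ell uv,\qquad & x\in\Om,\ t>0,\\[1mm]
 v_t=\Del v-uv, & x\in\Om,\ t>0,\\[1mm]
 (uv\na u-\chi u^2v\na v)\cdot\nu=\na v\cdot\nu=0, & x\in\pa\Om,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Om,
 \end{array}\right.
\end{equation}
can become unbounded. Here $\Om\subset\R^n$ is a bounded domain with smooth boundary, and throughout we assume that
\begin{equation}\label{init}
 \chi\ge0,\quad \ell\ge0,\quad 0\le u_0\in C^0(\bom),\quad u_0\not\equiv0,\quad
 v_0\in W^{1,\infty}(\Om),\quad v_0>0\mbox{ in }\bom .
\end{equation}
The system describes bacteria of density $u$ which consume a nutrient $v$ and lose their motility where it is
exhausted (\cite{kawasaki}, \cite{LMP}).

Bounded solutions for large data have been constructed in intervals (\cite{W21}, \cite{LW}) and in convex planar
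domains (\cite{ZL}, \cite[Theorem 1.3]{W26}). For $n=3$, the existence result in \cite[Theorem 1.4]{W26} requires
$\io v_0$ to lie below a threshold which depends on $\chi$, $\ell$ and the size of the data.
The large-data results in the literature for $n\ge3$ concern modified systems. Taxis is absent in \cite{W22}.
If $u^2v\na v$ is weakened to $u^\alpha v\na v$, then three-dimensional existence results are available for various
ranges of $\alpha<2$ (\cite{Li}, \cite{TY}, \cite{DHW}), and bounded solutions exist in convex domains when
$n\in\{3,4,5\}$ and $1\le\alpha<\frac52-\frac n4$ (\cite{Le}). The latter range is empty from $n=6$ on.

For the chemotaxis-consumption system with linear diffusion, global regularity in all dimensions has just been proved
in \cite{SWY}. The additional obstacle in (\ref{0}) is that diffusion controls only integrals of the form
$\io v|\na\vp|^2$. A pocket of nutrient surrounded by a starved layer is almost decoupled from the rest of $\Om$,
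and if such pockets form, then these integrals obey no useful Poincar\'e inequality. The usual way to exclude this
is to bound $v$ from below. That needs an $L^p$ bound for $u$ with $p>\frac n2$, which for large $n$ is far
from the available mass bound.

\medskip\noindent
{\bf Main results I: Radial data of arbitrary size.}\quad
We use the solution concept from \cite[Definition 1.1]{W26}.

\begin{defi}\label{def}
Let $T\in(0,\infty]$. A pair $(u,v)$ of nonnegative functions is a {\em locally bounded weak solution} of (\ref{0})
in $\Om\times(0,T)$ if $u$, $v$, $\frac1v$ and $|\na v|$ belong to $L^\infty_{loc}(\bom\times[0,T))$, if
$|\na u^2|\in L^2_{loc}(\bom\times[0,T))$, and if
\begin{align*}
 -\int_0^T\!\!\io u\vp_t-\io u_0\vp(\cdot,0)
 &=\int_0^T\!\!\io\Big\{\tfrac12u^2v\Del\vp+\big(\tfrac12+\chi v\big)u^2\na v\cdot\na\vp+\ell uv\vp\Big\},\\
 -\int_0^T\!\!\io v\vp_t-\io v_0\vp(\cdot,0)&=\int_0^T\!\!\io\big\{v\Del\vp-uv\vp\big\}
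\end{align*}
for all $\vp\in C_0^\infty(\bom\times[0,T))$ with $\pa_\nu\vp=0$ on $\pa\Om\times(0,T)$.
\end{defi}

Our main result excludes both finite-time and infinite-time blow-up of radial solutions in all dimensions
$n\ge3$. Balls in dimensions $n\le2$ are covered by \cite[Theorem 1.3]{W26}.

\begin{theo}\label{theoA}
Let $n\ge3$, $R>0$, $\Om=B_R(0)\subset\R^n$ and $K\ge1$. There exist $C>0$ and $\lambda>0$, depending only on $n$,
$R$ and $K$, with the following property. If (\ref{init}) holds with radially symmetric $u_0$ and $v_0$, and if
\begin{equation}\label{K}
 \chi\le K,\quad \ell\le K,\quad u_0\le K,\quad \io u_0\ge\frac1K,\quad \frac1K\le v_0\le K,\quad |\na v_0|\le K,
\end{equation}
then (\ref{0}) has a unique locally bounded weak solution in $\Om\times(0,\infty)$. It satisfies
\begin{equation}\label{reg}
 u\in C^0(\bom\times[0,\infty)),\qquad v\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty)),
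\end{equation}
and there is $u_\infty\in C^0(\bom)$ such that for all $t>0$,
\begin{equation}\label{bd}
 \|u(\cdot,t)\|_{L^\infty(\Om)}\le C\qquad\mbox{and}\qquad
 \|u(\cdot,t)-u_\infty\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{L^\infty(\Om)}\le Ce^{-\lambda t}.
\end{equation}
\end{theo}

\noindent{\bf Remark.}\quad
All data fulfilling (\ref{init}) satisfy (\ref{K}) for some $K$, so (\ref{K}) is not a restriction.

\medskip
The proof shows that the evolution does not produce pockets of nutrient. With $r=|x|$, we derive in
Section \ref{sec3} that
\begin{equation}\label{key}
 -\vr\le\frac{v_r}r\le\frac A{r^2}+\vr
 \qquad\mbox{and}\qquad
 \Del v\ge\frac{|\na v|^2}{2v}-\frac{Av}{r^2}-\vr .
\end{equation}
Here $A$ is at most a power of $\ln\sup u$, and so is every space-time $L^q$ norm of $\vr$, up to a factor of lower
order. Scaling alone would allow $\Del v$ to be as negative as $-\sup uv$. The gain arises because, after the
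second equation is differentiated, the terms containing derivatives of $u$ combine into the time derivative of a
logarithm of $u$ and terms which can be controlled. From (\ref{key}) we obtain a Hardy inequality with weight $v$.
In Section \ref{sec4} this inequality turns the mass bound into $L^p$ bounds for every $p$.

Several ingredients are borrowed. The expression $\Del v-\frac{|\na v|^2}{2v}$ is, up to a factor, the leading part
of the quantity in Perelman's version of the Li--Yau inequality (\cite{LY}, \cite{Per}, \cite{Ni}).
Cancellations between $\ln u$ and $\na v$ appear in integrated form in \cite{W21} and \cite{ZL}.
The substitution $u\mapsto ue^{-\chi v}$ is standard for taxis systems (see \cite{FT}), and it is classical to regard
$v_r/r$ as a function on a ball in $\R^{n+2}$. The treatment of large times by an elliptic Harnack inequality and a
change of the time variable follows \cite{W21} and \cite{Wu}.

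\medskip\noindent
{\bf Main results II: Perturbations without symmetry.}\quad
Global boundedness is an open property in any domain. Together with Theorem \ref{theoA}, the next theorem provides
an open set of data which contains all radial ones, and on which the time-uniform continuous dependence discovered
in \cite{W26} holds.

\begin{theo}\label{theoB}
Let $n\ge1$, let $\Om\subset\R^n$ be a bounded domain with smooth boundary, and assume (\ref{init}). Suppose that
(\ref{0}) has a locally bounded weak solution $(u,v)$ in $\Om\times(0,\infty)$ with
$u\in L^\infty(\Om\times(0,\infty))$. Then there are $\delta,C,\lambda>0$ such that all data
$(\tilde\chi,\tilde\ell,\tilde u_0,\tilde v_0)$ fulfilling (\ref{init}) and
\[
 d:=|\tilde\chi-\chi|+|\tilde\ell-\ell|+\|\tilde u_0-u_0\|_{L^\infty(\Om)}
 +\|\tilde v_0-v_0\|_{W^{1,\infty}(\Om)}<\delta
\]
generate a unique global locally bounded weak solution $(\tilde u,\tilde v)$. This solution has the properties
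(\ref{reg}) and (\ref{bd}), and $(\tilde u,\tilde v)\to(u,v)$ uniformly in $\Om\times(0,\infty)$ as $d\to0$.
\end{theo}

\noindent{\bf Remark.}\quad
We do not settle the case of large data far from radial symmetry. Symmetry is essential in Lemma \ref{lem_y}, where
the total flux through a sphere determines the flux at each of its points.

\section{Classical solutions and conditional estimates}\label{sec2}
No symmetry is assumed in this section. We call data as in (\ref{init}) {\em regular} if in addition
$u_0\in W^{1,\infty}(\Om)$ and $u_0>0$ in $\bom$. Convergence of data refers to the distance $d$ above.
The three parts of the following lemma are taken from \cite[Lemma 2.1]{ZL} (the standard local theory, in which
$\chi=0$ makes no difference), \cite[Theorem 1.2]{W26} and \cite[Lemma 3.3]{W26}.

\begin{lem}\label{lem_known}
{\rm (i)} For regular data there are $\tm\in(0,\infty]$ and a positive classical solution of (\ref{0}) with
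$u\in C^0(\bom\times[0,\tm))$, $v\in\bigcap_{q>n}C^0([0,\tm);W^{1,q}(\Om))$ and
$u,v\in C^{2,1}(\bom\times(0,\tm))$. If $\tm<\infty$, then $u$ is unbounded.

{\rm (ii)} For each $T\in(0,\infty]$ there is at most one locally bounded weak solution in $\Om\times(0,T)$.

{\rm (iii)} Suppose that a sequence of regular data converges to data fulfilling (\ref{init}), and that the
corresponding classical solutions $(u_k,v_k)$ are global with $\sup_k\|u_k\|_{L^\infty(\Om\times(0,\infty))}<\infty$.
Then $(u_k,v_k)$ converges uniformly in $\Om\times(0,\infty)$ to a locally bounded weak solution for the limit data,
and this solution satisfies (\ref{reg}).
\end{lem}

Except in the proofs of the two theorems, $(u,v)$ from now on is the classical solution for regular data satisfying
(\ref{K}). By Schauder theory it is smooth in $\bom\times(0,\tm)$. Positive constants $C,c,c_i$ depend only on
$\Om$, $K$ and the exponents under consideration. In particular, they never depend on $\inf u_0$. We write
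$\|\cdot\|_q$ for the norm in $L^q(\Om)$ and set $V(t):=\|v(\cdot,t)\|_\infty$.

The function $V$ is nonincreasing, $\io u$ is nondecreasing, and $\io(u+\ell v)$ is constant. Together with the
standard gradient estimates for the Neumann heat semigroup, this gives
\begin{equation}\label{basic}
 V\le K,\qquad \frac1K\le\io u\le C,\qquad
 \|\na v(\cdot,t)\|_\infty\le C\Big(1+\sup_{s<t}\|u(\cdot,s)\|_{n+1}\Big).
\end{equation}
Testing the first equation by $u^{p-1}$ and using Young's inequality, we find that
\begin{equation}\label{test}
 \frac d{dt}\io u^p+\frac49\io v\big|\na u^{\frac{p+1}2}\big|^2
 \le Cp^2\big(1+\|\na v\|_\infty^2\big)\io v(1+u^{p+1})\qquad\mbox{for } p\ge2,
\end{equation}
with $C$ independent of $p$. In particular, $(u,v)$ is a locally bounded weak solution. By
Lemma \ref{lem_known} (ii) it is radial whenever $\Om$ is a ball and the data are radial.

We shall use Nash's inequality
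\begin{equation}\label{nash}
 \io\vp^2\le\eps\io|\na\vp|^2+C\eps^{-\frac n2}\Big(\io|\vp|\Big)^2,\qquad\eps\in(0,1],
\end{equation}
and maximal regularity (\cite{HP}): if $q\in(1,\infty)$ and $\xi_t-\Del\xi+\xi=f$ with $\pa_\nu\xi=0$, then
\begin{equation}\label{mr}
 \int_{t_1}^{t_2}\!\!\io\big(|\xi_t|^q+|\Del\xi|^q\big)
 \le C\int_{t_1}^{t_2}\!\!\io|f|^q+C\io\big(|\xi|^q+|\Del\xi|^q\big)(\cdot,t_1),
\end{equation}
where $C$ is independent of $t_1$ and $t_2$.
The iteration of Moser and Alikakos (\cite{Ali}) will be needed twice, in the following form.

\begin{lem}\label{lem_moser}
Let $T<\tm$ and $Y_p:=\max\{K^p,\sup_{t<T}\io u^p\}$. If $B\ge1$ and $\gamma>0$ are such that
$Y_p\le Bp^\gamma Y_{(p+1)/2}^2$ for all $p\ge3$, then
\[
 \|u\|_{L^\infty(\Om\times(0,T))}\le C(\gamma)\,(BY_p)^{\frac1{p-1}}
 \qquad\mbox{for } p=2^k+1,\ k=0,1,2,\dots
\]
\end{lem}
\begin{proof}
With $p_i:=2^i+1$ we have
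$2^{-i}\ln Y_{p_i}\le2^{-(i-1)}\ln Y_{p_{i-1}}+2^{-i}(\ln B+\gamma\ln p_i)$. We sum this over $i>k$.
\end{proof}

The next lemma reduces both theorems to a bound in $L^{n+1}(\Om)$.

\begin{lem}\label{lem_cond}
For each $A>0$ there are $C>0$ and $\lambda>0$ such that the following holds. If $T\le\tm$ and
$\|u(\cdot,t)\|_{n+1}\le A$ for all $t\in(0,T)$, then for these $t$,
\begin{equation}\label{cond1}
 u+|\na v|\le C,\qquad \frac1Ke^{-Ct}\le v\le Ce^{-\lambda t},\qquad \frac d{dt}\io u^{n+1}\le Ce^{-\lambda t}.
\end{equation}
If moreover $T=\tm$, then $\tm=\infty$ and
\begin{equation}\label{cond2}
 \|u(\cdot,t')-u(\cdot,t)\|_\infty\le Ce^{-\lambda t}\qquad\mbox{for all } t'>t>0 .
\end{equation}
\end{lem}
\begin{proof}
In this proof, constants may depend on $A$. We first show that
\begin{equation}\label{harn}
 v(\cdot,t)\ge cV(t)\qquad\mbox{for } t\in(0,T).
\end{equation}
Let $t_1:=(t-1)_+$ and $h(\cdot,s):=e^{(s-t_1)\Del}v(\cdot,t_1)$, so that $v\le h$. The function $z:=h\ln\frac hv$
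vanishes at $s=t_1$ and satisfies $z_s-\Del z=uh-h|\na\ln\frac hv|^2$. Hence
\[
 z(\cdot,t)\le\int_{t_1}^te^{(t-s)\Del}(uh)\,ds .
\]
Put $\kappa:=\frac n{2(n+1)}$. If $t\le1$, then $\frac1K\le h\le K$ and the integrand is at most $C(t-s)^{-\kappa}$.
If $t>1$, let $\mu:=\io v(\cdot,t_1)$. The heat kernel at time $1$ is bounded above and below by positive constants,
so $c\mu\le h(\cdot,t)\le C\mu$. For $s<t-\frac12$ we have
$\|uh\|_1\le A\|h\|_{(n+1)/n}\le C\mu(s-t_1)^{-\kappa}$, and for $s\ge t-\frac12$ we have $\|uh\|_{n+1}\le C\mu$.
Thus the integrand is at most $C\mu\{(s-t_1)^{-\kappa}+(t-s)^{-\kappa}\}$.
In both cases $\ln\frac hv\le C$ at time $t$, and (\ref{harn}) follows.

By (\ref{basic}), $|\na v|\le C$. From (\ref{test}), (\ref{harn}) and (\ref{nash}) we therefore obtain
\[
 \frac d{dt}\io u^p+V\io u^p\le Cp^{n+2}V\cdot\bigg\{1+\Big(\io u^{\frac{p+1}2}\Big)^2\bigg\}
\]
with $C$ independent of $p$. An ODE comparison and Lemma \ref{lem_moser} with $k=0$ show that $u\le C$.
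The lower bound for $v$ follows by comparison. Moreover, $\frac d{dt}\io v=-\io uv\le-cV\le-c\io v$ and
$V\le C\io v$ by (\ref{harn}). Hence $V\le Ce^{-\lambda t}$, and (\ref{test}) completes the proof of (\ref{cond1}).

If $T=\tm$, then $\tm=\infty$ by Lemma \ref{lem_known} (i). In the variable $s=s(t):=\int_0^tV$, the first equation
becomes
\[
 u_s=\na\cdot(bu\na u-\chi bu^2\na v)+\ell bu,\qquad c\le b:=\frac vV\le1 .
\]
Since $s(1)\ge c$, the H\"older estimate for bounded solutions of equations of porous medium type
(\cite[Theorem 1.3 and Remark 1.4]{PV}) gives
$\|u(\cdot,t')-u(\cdot,t)\|_\infty\le C|s(t')-s(t)|^c$ for $t'>t\ge1$.
This implies (\ref{cond2}) after $\lambda$ is diminished.
\end{proof}

As a first consequence, we can pass to a time at which $\Del v$ is under control.

\begin{lem}\label{lem_tau}
There is $\tau\in(0,\min\{1,\tm\})$ such that $u+|\na v|+\frac1v\le C$ in $\Om\times(0,\tau]$, and such that
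$\|\Del v(\cdot,\tau)\|_q\le C(q)$ for all $q<\infty$.
\end{lem}
\begin{proof}
As long as $\io u^{n+1}\le|\Om|K^{n+1}+1$, the estimates (\ref{cond1}) hold. By the last of them and the
extensibility criterion, they hold on an interval $(0,2c_1]\subset(0,\min\{1,\tm\})$.
Applying (\ref{mr}) to $v-e^{t\Del}v_0$, we find that $\int_{c_1}^{2c_1}\io|\Del v|^q\le c_2(q)$ for all $q\ge2$.
We choose $\tau\in(c_1,2c_1)$ such that $\sum_{q=2}^\infty2^{-q}c_2(q)^{-1}\io|\Del v(\cdot,\tau)|^q\le\frac1{c_1}$.
\end{proof}

\section{One-sided estimates for the nutrient}\label{sec3}
Here and in Section \ref{sec4} we let $n\ge3$ and $\Om=B_R(0)$, and we assume that $(u,v)$ is radial.
With $\tau$ from Lemma \ref{lem_tau}, we fix $T\in(\tau,\tm)$, work in $\bom\times[\tau,T]$, and set
\[
 M:=e+\max_{\bom\times[0,T]}u,\qquad \Lambda:=\ln M,\qquad \E:=1+T+\int_0^T\!\!\io u^2 .
\]
Powers of $\Lambda$ will turn out to be harmless. We therefore write
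\[
 a\lesssim b\qquad\mbox{if}\qquad a\le C\Lambda^Cb,
\]
where $C$ is as in Section \ref{sec2} and thus independent of $T$. The letters $A$ and $A_i$ denote numbers with
$1\le A\lesssim1$, and $A$ may change from line to line. A radial function $\vr$ associated with the solution is
called {\em moderate} if
\begin{equation}\label{mod}
 \int_\tau^T\!\!\int_0^R|\vr|^q\,dr\,dt\lesssim\E\qquad\mbox{for each } q\in[1,\infty),
\end{equation}
with constants that may depend on $q$. Any $A$ is moderate, and so are sums and products of moderate functions.
The notion does not change if $dr$ is replaced by $r^{N-1}dr$ with $N>1$, because
$|\vr|^q\le|\vr|^{(2N-1)q}r^{N-1}+r^{-1/2}$.

For radial $\vp$ we let
\[
 L_N\vp:=\vp_t-\vp_{rr}-\frac{N-1}r\vp_r\qquad\mbox{and}\qquad
 \av\vp(r):=\frac1{r^n}\int_0^rs^{n-1}\vp(s)\,ds=\int_0^1s^{n-1}\vp(sr)\,ds .
\]
Direct computation shows that
\begin{equation}\label{av}
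 r\av\vp_r=\vp-n\av\vp,\qquad \av{\Del\vp}=\frac{\vp_r}r,\qquad
 L_{n+2}\av\vp=\av{L_n\vp}=\av\vp_t-\frac{\vp_r}r .
\end{equation}
By Minkowski's inequality, $\av\cdot$ is bounded on $L^q(\Om)$ for $q>1$, so it preserves moderateness.

\subsection{Two linear lemmas}
\begin{lem}\label{lem_comp}
Let $N\in\{n,n+2\}$, and let $Q$ be a radial function on $\{x\in\R^N:|x|\le R\}\times[\tau,T]$. Assume that $Q$ is
of class $C^{2,1}$, or that it is so for $r>0$ and tends to $+\infty$ uniformly as $r\to0$. Suppose that
\[
 L_NQ+kQ\ge-(k+r^{-2})\vr\qquad\mbox{wherever } Q<0,
\]
with a measurable $k$ satisfying $1\le k\lesssim1+u$ and a moderate $\vr\ge0$. Suppose also that $Q\ge0$ or
$Q_r\ge0$ at $r=R$, and that $\|Q_-(\cdot,\tau)\|_q\lesssim1$ for each $q<\infty$. Then $Q_-$ is moderate.
\end{lem}
\begin{proof}
Let $q\ge2$, and let $\int$ denote integration over the ball in $\R^N$. Testing by $-Q_-^{q-1}$ gives
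\[
 \frac1q\frac d{dt}\int Q_-^q+\frac{4(q-1)}{q^2}\int\big|\na Q_-^{q/2}\big|^2+\int kQ_-^q
 \le\int(k+r^{-2})\vr Q_-^{q-1}.
\]
As $N\ge3$, Hardy's inequality shows that the second and third terms together are at least
$c\int(k+r^{-2})Q_-^q$. By Young's inequality and $k\ge1$,
\[
 \int_\tau^T\!\!\int Q_-^q\le C\int Q_-^q(\cdot,\tau)+C\int_\tau^T\!\!\int(k+r^{-2})\vr^q .
\]
The right side is $\lesssim\E$, since $k\vr^q\lesssim1+u^2+\vr^{2q}$ and $r^{N-3}\le C$.
\end{proof}

The second lemma removes source terms which are Laplacians of bounded functions.

\begin{lem}\label{lem_corr}
Let $\vp\in C^{2,1}(\bom\times[\tau,T])$ be radial, with $|\vp|\lesssim1$, $\vp_r(R,\cdot)=0$ and H\"older
continuous $\Del\vp$. Then the solution of
\[
 L_n\zeta+\zeta=\Del\vp,\qquad \zeta_r(R,\cdot)=0,\qquad \zeta(\cdot,\tau)=0
\]
is moderate. It satisfies $L_{n+2}\av\zeta+\av\zeta=\frac{\vp_r}r$ and $\av\zeta(R,\cdot)=0$.
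\end{lem}
\begin{proof}
Define $\xi$ by $\xi_t+\xi=\vp+\zeta$ and $\xi(\cdot,\tau)=0$. Then $\pa_\nu\xi=0$, and $\Del\xi=\zeta$ because
$(\pa_t+1)(\Del\xi-\zeta)=0$. Hence $\xi_t-\Del\xi+\xi=\vp$, and (\ref{mr}) shows that $\zeta$ is moderate.
The other claims follow from (\ref{av}) and $\io\zeta=0$.
\end{proof}

\subsection{Bounds for the radial derivative}
We introduce
\begin{gather*}
 \eta:=e^{-\chi v},\qquad W:=\eta u,\qquad a:=\frac v{\eta^2},\qquad j:=\frac{aWW_r}{1+W},\\
 F:=\frac{\ln(1+W)}\eta,\qquad g:=\ln(1+W)-\frac W{1+W}.
\end{gather*}
Then $e^{-K^2}\le\eta\le1$, $0\le g\le F\le C\Lambda$ and $F\le u$. The first equation in (\ref{0}) reads
$u_t=\na\cdot(aW\na W)+\ell uv$. The next lemma relates the normalized flux $j$ to the time derivative of $F$.

\begin{lem}\label{lem_ent}
Let $\Gamma:=-v(\Lambda+\ln v)$ and $S:=1+L_n\Gamma$. Then $|\Gamma|\le C\Lambda$ and $S\ge uv+\frac{v_r^2}v$, and
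\begin{equation}\label{ent}
 F_t\ge r^{1-n}(r^{n-1}m)_r+\frac{j^2}{2aW}-C\Lambda S,\qquad\mbox{where } m:=j+\frac{\chi gv_r}\eta .
\end{equation}
\end{lem}
\begin{proof}
We have $L_n\Gamma=\frac{v_r^2}v+uv(1+\Lambda+\ln v)$. Since $\Lambda\ge\ln u$ and $uv\ln(uv)\ge-1$, the lower bound
for $S$ follows. With $g':=\frac W{(1+W)^2}$ we compute
\[
 F_t=\frac{u_t}{1+W}+\frac{\chi g}\eta v_t
 =r^{1-n}(r^{n-1}m)_r+ag'W_r^2+\frac{\ell uv}{1+W}
 -\frac\chi\eta\big(g'W_rv_r+\chi gv_r^2+guv\big).
\]
Here $\frac\chi\eta g'|W_rv_r|\le\frac12ag'W_r^2+\frac{\chi^2}2\frac{v_r^2}v$ because $g'\le1$, and
$\frac12ag'W_r^2=\frac{j^2}{2aW}$.
\end{proof}

Integrating (\ref{ent}) over the interior of a sphere bounds $j$ from above, and integrating it over the exterior
bounds $j$ from below. This leads to the first half of (\ref{key}).

\begin{lem}\label{lem_y}
There are $A_1\lesssim1$ and a moderate $\vr_1\ge0$ such that $y:=\frac{v_r}r$ satisfies
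\begin{equation}\label{y}
 -\vr_1\le y\le\frac{A_1}{r^2}+\vr_1 .
\end{equation}
\end{lem}
\begin{proof}
By (\ref{av}), $y=\av{\Del v}$ and $L_{n+2}y=-\frac1r(uv)_r$. Since
$(uv)_r=\eta j+(vF)_r+(1+\chi v)(u-F)v_r$, we have
\begin{equation}\label{yeq}
 L_{n+2}y+k_1y=-\frac{\eta j}r-\frac{(vF)_r}r,\qquad 0\le k_1:=(1+\chi v)(u-F)\le Cu .
\end{equation}

{\em Step 1: Estimates for the flux.}\quad
Let $H_1:=\av F$ and $H_2:=r\int_r^Rs^{-2}F\,ds$. Applying $\av\cdot$ to (\ref{ent}) and using (\ref{av}) yields
\begin{equation}\label{j1}
 \frac jr\le\pa_tH_1+A\av S+A|y|,\qquad\mbox{where } 0\le\av S=\frac1n+L_{n+2}\av\Gamma .
\end{equation}
Since $m(R,\cdot)=0$, an integration by parts in (\ref{ent}) also gives
\[
 \pa_tH_2\ge-\frac mr+r\int_r^R\Big\{\frac{(n+1)m}{s^3}+\frac{j^2}{2aWs^2}-\frac{C\Lambda S}{s^2}\Big\}ds .
\]
In this integral,
\[
 \frac{(n+1)j}{s^3}+\frac{j^2}{2aWs^2}\ge-\frac{(n+1)^2aW}{2s^4},\qquad aW=\frac{uv}\eta\le CS,\qquad
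 |v_r|\le C(1+S).
\]
As $r\le s\le R$, we infer that
\begin{equation}\label{j2}
 -\frac jr\le\pa_tH_2+A_2\int_r^R\frac{1+S}{s^3}\,ds+A|y| .
\end{equation}
The integral in (\ref{j2}) is controlled by a barrier of size $r^{-2}$. Indeed, two integrations by parts show that
$\int_r^Rs^{-3}\Del\Gamma\,ds=-r^{-3}\Gamma_r+O(\Lambda r^{-4})$, and therefore
\[
 L_{n+2}\int_r^R\frac\Gamma{s^3}\,ds
 =\int_r^R\frac{S-1+\Del\Gamma}{s^3}\,ds+\frac{\Gamma_r}{r^3}+\frac{(n-2)\Gamma}{r^4}
 \ge\int_r^R\frac{1+S}{s^3}\,ds-\frac{C\Lambda}{r^4}.
\]
We have $L_{n+2}r^{-2}=2(n-2)r^{-4}$ and $n\ge3$. So if $c_1$ is large enough, then
$\Psi:=\int_r^Rs^{-3}\Gamma\,ds+c_1\Lambda r^{-2}$ satisfies
\begin{equation}\label{Psi}
 r^{-2}\le\Psi\le C\Lambda r^{-2}\qquad\mbox{and}\qquad L_{n+2}\Psi\ge\int_r^R\frac{1+S}{s^3}\,ds .
\end{equation}

{\em Step 2: The factor $\eta$.}\quad
Let $\eps_1:=1$ and $\eps_2:=-1$. From (\ref{av}) and $r\pa_rH_2=H_2-F$ we see that for $i\in\{1,2\}$,
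\[
 |H_i|+r|\pa_rH_i|\le C\Lambda\qquad\mbox{and}\qquad
 \Big(\pa_r^2+\frac{n+1}r\pa_r\Big)H_i=\eps_i\frac{F_r}r+O(\Lambda r^{-2}).
\]
As $\eta_r=-\chi\eta ry$, the product rule gives
\begin{align*}
 \eta\,\pa_tH_i&=L_{n+2}(\eta H_i)-H_iL_{n+2}\eta+2\eta_r\pa_rH_i+\eta\Big(\pa_r^2+\frac{n+1}r\pa_r\Big)H_i\\
 &\le L_{n+2}(\eta H_i)+C\Lambda|L_{n+2}\eta|+\eps_i\frac{(\eta F)_r}r+C\Lambda\big(|y|+r^{-2}\big).
\end{align*}
Furthermore,
\[
 L_{n+2}\eta=\chi\eta\,(uv-\chi v_r^2+2y)\qquad\mbox{and}\qquad
 -L_{n+2}\Big(v+\frac{v^2}2\Big)=(1+v)(uv+2y)+v_r^2,
\]
so that $|L_{n+2}\eta|\le-c_2L_{n+2}(v+\frac{v^2}2)+C|y|$. Consequently,
\begin{equation}\label{etaH}
 \eta\,\pa_tH_i\le L_{n+2}G_i+\eps_i\frac{(\eta F)_r}r+A\big(|y|+r^{-2}\big),\qquad
 G_i:=\eta H_i-c_3\Lambda\Big(v+\frac{v^2}2\Big).
\end{equation}

{\em Step 3: Comparison.}\quad
Let $X_1:=y$ and $X_2:=A_2\Psi-y$. We multiply (\ref{j1}) and (\ref{j2}) by $\eta\le1$, insert the results into
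(\ref{yeq}), and use (\ref{Psi}) and (\ref{etaH}). Since $|y|\le|X_i|+Ar^{-2}$, in both cases we arrive at
\[
 L_{n+2}X_i+k_1X_i\ge-L_{n+2}\tilde G_i-\eps_i\frac{((\eta+v)F)_r}r-A_3\big(|X_i|+r^{-2}\big).
\]
Here $\tilde G_1=G_1+A\av\Gamma$ and $\tilde G_2=G_2$, up to additive constants which we choose such that
$0\le\tilde G_i\lesssim1$. We now add the inequality $(A_3+1)X_i\ge\eps_i(A_3+1)\frac{v_r}r$ and obtain
\[
 L_{n+2}X_i+kX_i\ge-L_{n+2}\tilde G_i-\frac{\vp_r}r-\frac{A_3}{r^2},
\]
where
\[
 k:=k_1+1+A_3(1+\operatorname{sgn}X_i)\qquad\mbox{and}\qquad \vp:=\eps_i\big\{(\eta+v)F-(A_3+1)v\big\}.
\]
Let $\zeta$ correspond to $\vp$ as in Lemma \ref{lem_corr}. Then $Q:=X_i+\tilde G_i+\av\zeta$ satisfies
\[
 L_{n+2}Q+kQ\ge-k|\av\zeta|-A_3r^{-2}.
\]
Moreover, $Q\ge0$ at $r=R$, and $Q_-(\cdot,\tau)\le|\av{\Del v}(\cdot,\tau)|$ is controlled by Lemma \ref{lem_tau}.
For $i=1$ the function $Q$ is regular at the origin, and for $i=2$ it tends to $+\infty$ there.
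By Lemma \ref{lem_comp}, $Q_-$ is moderate. Hence so is $(X_i)_-$, and (\ref{y}) follows.
\end{proof}

\subsection{A lower bound for the Laplacian, and a Hardy inequality}
We turn to the second half of (\ref{key}). Let
\[
 B:=\frac12+2Kv,\qquad \rho:=\frac vB,\qquad P:=\Del v-\frac{|\na v|^2}\rho .
\]
The term $\Del u$ in the equation for $P$ could be cancelled by $(\ln u)_t$. Since we have no lower bound for $u$,
we modify the logarithm near zero. Let $\theta(s):=2\sqrt s-s$ for $s\le1$ and $\theta(s):=1$ for $s\ge1$, and put
\[
 \Phi(u):=\int_0^u\frac{\theta(s)}s\,ds,\qquad \beta(u):=\int_0^u\big(1-\theta(s)\big)ds .
\]
Both functions have locally Lipschitz second derivatives on $(0,\infty)$. We have $0\le\Phi(u)\le3+\Lambda$ and
$0\le\beta(u)\le\min\{u,\frac16\}$, and $\frac{\theta(s)}s-\theta'(s)=s^{-1/2}\ge1$ for $s\le1$.
Below, $\theta$, $\Phi$ and $\beta$ are evaluated at $u$.

\begin{lem}\label{lem_P}
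With $\vp:=\Phi+(\beta-1)v$ and $k:=1+u+\chi\theta uv-\beta$,
\begin{equation}\label{P}
 L_nP+kP+L_n\Phi+\Del\vp\ge c_1\frac{P_-^2}v-c_2uv^2|\na v|^2-C .
\end{equation}
\end{lem}
\begin{proof}
Primes on $\rho$ denote derivatives with respect to $v$. We have $L_n\Del v=-\Del(uv)$ and
\[
 L_n\frac{|\na v|^2}\rho=-\frac2\rho\na v\cdot\na(uv)+\frac{\rho'}{\rho^2}uv|\na v|^2-Z,
\]
where
\[
 Z:=\frac2\rho\Big|D^2v-\frac{\rho'}\rho\na v\otimes\na v\Big|^2-\frac{\rho''}{\rho^2}|\na v|^4 .
\]
Since $\frac{v\rho'}{\rho^2}=\frac Bv-2K$, it follows that
\begin{equation}\label{P1}
 L_nP=-v\Del u+(2B-2)\na u\cdot\na v-uP+2Ku|\na v|^2+Z .
\end{equation}
Here $\rho\le2v$, $\rho'=\frac1{2B^2}$ and $-\frac{\rho''}{\rho^2}=\frac{2K}{Bv^2}$. The trace of the matrix in $Z$ is
$P+(B-\frac1{2B})\frac{|\na v|^2}v$, which is at most $P+6K|\na v|^2$. Therefore
\begin{equation}\label{Z}
 Z\ge c_1\Big(\frac{P_-^2}v+\frac{|\na v|^4}{v^2}\Big).
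\end{equation}
Next, substituting $\Del v=P+B\frac{|\na v|^2}v$, we find that
\begin{align*}
 \Phi_t&=\theta\cdot\Big\{v\Del u+\frac vu|\na u|^2+(1-2\chi v)\na u\cdot\na v
 -\chi(1+B)u|\na v|^2-\chi uvP+\ell v\Big\},\\
 \Del\big((\beta-1)v\big)&=(1-\theta)\big(v\Del u+2\na u\cdot\na v\big)-\theta'v|\na u|^2
 -(1-\beta)\Big(P+B\frac{|\na v|^2}v\Big).
\end{align*}
When these identities are added to (\ref{P1}), the terms containing $\Del u$ cancel. Thus the left side of
(\ref{P}) is at least $Z-B\frac{|\na v|^2}v+\mathcal Q$, with
\[
 \mathcal Q:=\Big(\frac\theta u-\theta'\Big)v|\na u|^2+(2B-\theta-2\chi\theta v)\na u\cdot\na v
 +\big(2K-\chi\theta(1+B)\big)u|\na v|^2 .
\]
Where $u\le1$, Young's inequality gives $\mathcal Q\ge-C\frac{|\na v|^2}v$. Where $u\ge1$, the middle coefficient
equals $2(2K-\chi)v$, and
\[
 \mathcal Q\ge\big\{2K-\chi(1+B)-(2K-\chi)^2v\big\}u|\na v|^2
 \ge\Big(\frac K2-6K^2v\Big)u|\na v|^2\ge-18K^3uv^2|\na v|^2 .
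\]
Finally, $c_1\frac{|\na v|^4}{v^2}-C\frac{|\na v|^2}v$ is bounded below by a constant, so (\ref{Z}) yields (\ref{P}).
\end{proof}

In view of Lemma \ref{lem_y}, the unfavorable term in (\ref{P}) can be balanced by a barrier comparable to $v/r^2$.

\begin{lem}\label{lem_lap}
There are $A\lesssim1$ and a moderate $\vr_2\ge0$ such that
\begin{equation}\label{lap}
 \Del v\ge\frac{|\na v|^2}{2v}-\frac{Av}{r^2}-\vr_2 .
\end{equation}
\end{lem}
\begin{proof}
Take $c_1$, $c_2$, $k$ and $\vp$ from Lemma \ref{lem_P}, and note that $\max\{1,u\}\le k\le C(1+u)$. Let
\[
 \omega(v):=v(2K-v),\qquad A_4:=\max\Big\{1,2c_2A_1^2,\frac8{c_1}\Big\},\qquad b:=\frac{A_4\omega(v)}{r^2}.
\]
Then $v\le\omega\le\min\{2Kv,K^2\}$, $0\le\omega'\le2K$ and $\omega-v\omega'=v^2$. By the lower bound in (\ref{y}),
\begin{align*}
 L_nb+kb&=\frac{A_4}{r^2}\big\{k\omega-uv\omega'+2v_r^2+4\omega'y\big\}+\frac{2(n-4)b}{r^2}\\
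 &\ge\frac{A_4uv^2}{r^2}-\frac{8KA_4\vr_1}{r^2}-\frac{2b}{r^2},
\end{align*}
and both bounds in (\ref{y}) together imply that
$c_2uv^2v_r^2\le A_4uv^2r^{-2}+Ck\vr_1^2$.
Let $\zeta$ correspond to $\vp$ as in Lemma \ref{lem_corr}, and set
\[
 Q:=P+b+\Phi+\zeta+A_4K^2R^{-4}r^2 .
\]
Then (\ref{P}) shows that, with some moderate $\vr\ge0$,
\[
 L_nQ+kQ\ge c_1\frac{P_-^2}v-\frac{2b}{r^2}-(k+r^{-2})\vr .
\]
Consider a point at which $Q<0$, so that $P_-\ge b-|\zeta|$. If $b\ge2|\zeta|$, then
\[
 c_1\frac{P_-^2}v\ge\frac{c_1b^2}{4v}\ge\frac{c_1A_4b}{4r^2}\ge\frac{2b}{r^2}.
\]
Otherwise $\frac{2b}{r^2}\le\frac{4|\zeta|}{r^2}$. In either case $L_nQ+kQ\ge-(k+r^{-2})(\vr+4|\zeta|)$.

At $r=R$ we have $u_r=v_r=0$. Hence $(\Del v)_r=(v_t+uv)_r=0$ and $P_r=0$ there, so that $Q_r\ge0$.
Moreover, $Q\to+\infty$ as $r\to0$, and $Q_-(\cdot,\tau)\le P_-(\cdot,\tau)$ is controlled by Lemma \ref{lem_tau}.
By Lemma \ref{lem_comp}, $Q_-$ is moderate. As $B\ge\frac12$, this proves (\ref{lap}).
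\end{proof}

The following consequence is all that will be used from this section.

\begin{lem}\label{lem_hardy}
There are $A_\star\lesssim1$ and a moderate $\vr\ge1$ such that
\begin{equation}\label{hardy}
 \io\psi(v)\frac{|\na v|^2}v\vp^2\le A_\star\io v\psi(v)|\na\vp|^2+\io\vr\,\psi(v)\vp^2
\end{equation}
for all $t\in[\tau,T]$, all $\vp\in W^{1,\infty}(\Om)$, and all $\psi\in C^1([0,K])$ with $0\le s\psi'(s)\le2\psi(s)$.
\end{lem}
\begin{proof}
We multiply (\ref{lap}) by $\psi\vp^2$ and integrate. Since $\psi'\ge0$,
\[
 \io\psi\vp^2\Del v\le-2\io\psi\vp\na\vp\cdot\na v\le\frac14\io\psi\frac{|\na v|^2}v\vp^2+4\io v\psi|\na\vp|^2 .
\]
It remains to estimate $\io r^{-2}v\psi\vp^2$. The vector field $(r^{-2}-R^{-2})x$ vanishes on $\pa\Om$ and has
divergence $(n-2)r^{-2}-nR^{-2}$. We integrate by parts, using $0\le(s\psi)'\le3\psi$ and $\frac{v_r}r\ge-\vr_1$,
and obtain
\[
 (n-2)\io\frac{v\psi\vp^2}{r^2}\le\frac n{R^2}\io v\psi\vp^2+3\io\vr_1\psi\vp^2+2\io\frac{v\psi|\vp||\na\vp|}r .
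\]
By Young's inequality, $\io r^{-2}v\psi\vp^2\le4\io v\psi|\na\vp|^2+C\io(1+\vr_1)\psi\vp^2$, and (\ref{hardy}) follows.
\end{proof}

\section{Bounds for the population. Proof of Theorem \ref{theoA}}\label{sec4}
We keep the notation of Section \ref{sec3}, with $A_\star$ and $\vr$ from Lemma \ref{lem_hardy}. We fix $p\ge4$ and put
\[
 \sigma:=\frac1{4n}\qquad\mbox{and}\qquad\kappa:=\frac\sigma{p+1-\sigma},
\]
so that $(1+\kappa)(p+1-\sigma)=p+1$ and $\kappa\le\frac1p$. The next three lemmas form a closed system of
inequalities for the finite quantities
\begin{gather*}
 D:=\iio\big(u^{p-1}v|\na u|^2+u^{p+1}v|\na v|^2\big),\\
 I:=\iio u^{p+1}v^{1+\kappa},\qquad J:=\iio\big(u^{p+1+\sigma}v^2+u^pv\big).
\end{gather*}
In the first one, taxis is removed by a substitution where $v$ is not small, and it is absorbed by means of
(\ref{hardy}) elsewhere.

\begin{lem}\label{lem_D}
We have $\sup_{t\le T}\io u^p+D\lesssim J+\E$.
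\end{lem}
\begin{proof}
For $\delta>0$ let $h(s):=\int_0^s\frac{z^2}{z^2+\delta^2}dz$ and $\psi:=\delta^2h'$. This $\psi$ is admissible in
Lemma \ref{lem_hardy}, and
\[
 (1-h'(s))^2s^2\le\psi(s)\le\min\{\delta^2,s^2\},\qquad 0\le h(s)\le s .
\]
Let $w:=ue^{-\chi h(v)}$, so that $e^{-K^2}u\le w\le u$, and let $\vp:=w^{\frac{p+1}2}$. Then
\begin{align*}
 \frac d{dt}\io e^{\chi h}w^p
 &=p\io w^{p-1}u_t-(p-1)\chi\io e^{\chi h}w^ph'v_t\\
 &=-p(p-1)\io e^{2\chi h}vw^{p-1}\big\{|\na w|^2-\chi(1-h')w\na w\cdot\na v\big\}\\
 &\qquad+p\ell\io w^{p-1}uv-(p-1)\chi\io e^{\chi h}w^ph'v_t\\
 &\le-2c_1\io v|\na\vp|^2+c_2\io\psi(v)\frac{|\na v|^2}v\vp^2+C\io u^pv+\frac C{\delta^2}\io u^pv^2|v_t|,
\end{align*}
with constants independent of $\delta$. We choose $\delta^2:=\frac{c_1}{c_2A_\star}$, so that
$\delta^{-2}\lesssim1$. By (\ref{hardy}), the second term on the right is at most
$c_1\io v|\na\vp|^2+c_2\io\vr u^{p+1}v^2$. For the last term we use $u^pv^2|v_t|\le u^{p+1}v^2+K^2|v_t|^{p+1}$ and
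\[
 \iio|v_t|^{p+1}\le C+C\iio|v-uv|^{p+1}\le C\E+C\iio u^{p+1}v^2,
\]
which follows from (\ref{mr}) and Lemma \ref{lem_tau}. Integrating in time and recalling that $\vr\ge1$, we get
\[
 \sup_{t\le T}\io u^p+\iio v|\na\vp|^2\lesssim\iio\vr u^{p+1}v^2+J+\E .
\]
Next, (\ref{hardy}) with $\psi(s)=s^2$ and the inequality $|\na u|\le C|\na w|+Cu|\na v|$ show that
\[
 D\lesssim\iio v|\na\vp|^2+\iio\vr u^{p+1}v^2 .
\]
Finally, $\iio\vr u^{p+1}v^2\lesssim J+\E$, because $\vr u^{p+1}\le u^{p+1+\sigma}+\vr^{(p+1+\sigma)/\sigma}$ and
$\vr$ is moderate.
\end{proof}

The second inequality comes from the consumption term.

\begin{lem}\label{lem_I}
We have $I\le C(D+J+\E)$.
\end{lem}
\begin{proof}
Let $\Theta(u):=(u-1)_+^p$. By (\ref{0}),
\begin{align*}
 &\frac d{dt}\io\Theta v^{1+\kappa}+(1+\kappa)\io u\Theta v^{1+\kappa}\\
 &\qquad=-\io uv\,\na\big(\Theta'v^{1+\kappa}\big)\cdot(\na u-\chi u\na v)+\ell\io\Theta'uv^{2+\kappa}\\
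 &\qquad\quad-(1+\kappa)\io\big\{\Theta'v^\kappa\na u\cdot\na v+\kappa\Theta v^{\kappa-1}|\na v|^2\big\}.
\end{align*}
The first two terms on the right are together at most $C\io u^{p-1}v(|\na u|+u|\na v|)^2+C\io u^pv$.
By Young's inequality, the third is at most
$C\io(u-1)_+^{p-2}v^{1+\kappa}|\na u|^2\le C\io u^{p-1}v|\na u|^2$.
We integrate over $(\tau,T)$ and use $u^{p+1}\le2^pu\Theta+2^{p+1}$.
\end{proof}

The third one supplies a small factor. It combines (\ref{hardy}) with the mass bound, and it uses that the leading
term in $J$ carries a higher power of $v$ than $I$ does.

\begin{lem}\label{lem_J}
If $\eps\in(0,1)$ and $\frac1\eps\lesssim1$, then $J\le\eps(D+I)+A\E$ with some $A\lesssim1$.
\end{lem}
\begin{proof}
Since $\kappa\le\frac1p$, Young's inequality gives $u^pv\le\frac\eps2u^{p+1}v^{1+\kappa}+C\eps^{-p}$.

For $N\ge1$ let $\vp:=(u^\gamma-N^\gamma)_+$ with $\gamma:=\frac{p+1-\sigma}2$. Then $u^\gamma\le2\vp$ where
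$u\ge2N$. We use H\"older's inequality, the embedding $W^{1,2}(\Om)\hookrightarrow L^{\frac{2n}{n-1}}(\Om)$, the
identity $2\sigma n=\frac12$ and the mass bound to estimate
\[
 \int_{\{u\ge2N\}}u^{p+1+\sigma}v^2
 \le4\Big(\int_{\{u\ge N\}}u^{\frac12}\Big)^{\frac1n}\|\vp v\|_{\frac{2n}{n-1}}^2
 \le CN^{-\frac1{2n}}\|\vp v\|_{W^{1,2}(\Om)}^2 .
\]
By (\ref{hardy}) with $\psi(s)=s$, and since $|\na\vp|^2\le\gamma^2u^{p-1}|\na u|^2$,
\[
 \|\vp v\|_{W^{1,2}(\Om)}^2\lesssim\io u^{p-1}v|\na u|^2+\io\vr u^{p+1-\sigma}v .
\]
Our choice of $\kappa$ ensures that $\vr u^{p+1-\sigma}v\le u^{p+1}v^{1+\kappa}+\vr^{(1+\kappa)/\kappa}$. Hence, with
some $A_5\lesssim1$ independent of $N$,
\[
 \iio u^{p+1+\sigma}v^2\le A_5N^{-\frac1{2n}}(D+I+\E)+CN^{p+1+\sigma}T .
\]
We take $N:=(2A_5/\eps)^{2n}\lesssim1$.
\end{proof}

We now combine these lemmas. The logarithmic factors can be removed because a high $L^p$ norm of $u$ controls $M$
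polynomially, even without a lower bound for $v$.

\begin{lem}\label{lem_growth}
We have $\tm=\infty$, and $\|u(\cdot,t)\|_\infty\le C(1+t)^{\frac12}$ for all $t>0$.
\end{lem}
\begin{proof}
By Lemmas \ref{lem_D} and \ref{lem_I}, $D+I\le A_6(J+\E)$ with $A_6\lesssim1$. Lemma \ref{lem_J} with
$\eps=\frac1{2A_6}$ then gives $J\lesssim\E$. With $Y_p$ as in Lemma \ref{lem_moser}, Lemma \ref{lem_D} thus shows
that $Y_p\lesssim\E\le C(1+T)Y_p^{1/2}$. Writing $\mu:=M(1+T)$, we conclude that
\begin{equation}\label{Yp}
 Y_p\le C(p)\Lambda^{C(p)}(1+T)^2\le C(p)\mu^2\qquad\mbox{for each } p\ge4 .
\end{equation}

In the following iteration step, all constants are independent of $p\ge3$. Let $\vp:=u^{\frac{p+1}2}$.
By (\ref{basic}) we have $|\na v|\le CM$ up to time $T$. So (\ref{test}) and Young's inequality yield
\[
 \frac d{dt}\io u^p+\frac49\io v|\na\vp|^2\le b\io v(1+\vp^2)\le Cb+\frac1\mu\io\vp^2+b^2\mu\io(\vp v)^2
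\]
with $b:=c_1p^2M^2$ and some $c_1\ge1$. We apply (\ref{nash}) to $\vp v$ with $\eps=c_2(b\mu M)^{-2}$. If $c_2$ is
small enough, then
\[
 b^2\mu\io(\vp v)^2\le\frac49\io v|\na\vp|^2+\frac1\mu\io\vp^2+Cb^2\mu(b\mu M)^n\Big(\io\vp\Big)^2 .
\]
Since $\frac1\mu\io\vp^2\le\frac1{1+T}\io u^p$, Gronwall's lemma gives $Y_p\le C(p\mu)^\gamma Y_{(p+1)/2}^2$ with some
$\gamma=\gamma(n)$.

We now fix $p=2^k+1$ such that $p-1\ge3(\gamma+2)$. By Lemma \ref{lem_moser} and (\ref{Yp}),
\[
 M\le C\mu^{\frac{\gamma+2}{p-1}}\le C\big(M(1+T)\big)^{\frac13},
\]
that is, $M\le C(1+T)^{1/2}$. As $T\in(\tau,\tm)$ was arbitrary, the claim follows from Lemma \ref{lem_known} (i).
\end{proof}

This growth is slow enough to force rapid decay of $v$, and that in turn stops the growth.

\begin{lem}\label{lem_unif}
We have $\|u(\cdot,t)\|_{n+1}\le C$ for all $t>0$.
\end{lem}
\begin{proof}
The set $U(t):=\{u(\cdot,t)\ge\frac1{2K|\Om|}\}$ carries mass at least $\frac1{2K}$. Hence
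$|U(t)|\ge c(1+t)^{-1/2}$ by Lemma \ref{lem_growth}. If $\bar v$ denotes the spatial mean of $v$, then
$|U|\bar v^2\le2\int_Uv^2+2\io(v-\bar v)^2$. By Poincar\'e's inequality,
\[
 |U(t)|\io v^2\le C\io\big(|\na v|^2+uv^2\big)=-\frac C2\,\frac d{dt}\io v^2 .
\]
Thus $\|v(\cdot,t)\|_2\le Ce^{-c\sqrt t}$. Since $v(\cdot,t+1)\le e^\Del v(\cdot,t)$, also $V(t)\le Ce^{-c\sqrt t}$.
Now (\ref{test}), (\ref{basic}) and Lemma \ref{lem_growth} show that
\[
 \frac d{dt}\io u^{n+1}\le C(1+t)^{\frac{n+4}2}e^{-c\sqrt t},
\]
and the right side is integrable over $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoA}]
We approximate $u_0$ uniformly by positive radial functions $u_{0k}\in W^{1,\infty}(\Om)$ such that the resulting data
satisfy (\ref{K}) with $K+1$ in place of $K$. By Lemmas \ref{lem_growth}, \ref{lem_unif} and \ref{lem_cond}, the
corresponding classical solutions are global and satisfy (\ref{cond1}) and (\ref{cond2}) with constants independent
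of $k$. By Lemma \ref{lem_known} (iii) they converge uniformly to a locally bounded weak solution fulfilling
(\ref{reg}), which is unique by Lemma \ref{lem_known} (ii). The upper bounds for $u$ and $v$ and the estimate
(\ref{cond2}) pass to the limit, and they imply (\ref{bd}).
\end{proof}

\section{Perturbations. Proof of Theorem \ref{theoB}}
The last proof uses only the results of Section \ref{sec2}.

\begin{proof}[Proof of Theorem \ref{theoB}]
All data sufficiently close to the given ones satisfy (\ref{K}) with a common $K$. Fix $A$ such that
$\io u_0^{n+1}\le A$ and $\io u^{n+1}(\cdot,t)\le A$ for a.e.\ $t>0$. We claim that there is $\delta>0$ such that
for all regular data with $d<\delta$, the classical solution satisfies
\begin{equation}\label{claim}
 \io\tilde u^{n+1}(\cdot,t)<A+2\qquad\mbox{for all } t\in[0,\tm).
\end{equation}
Suppose not. Then there are regular data converging to the given ones, with classical solutions $(u_k,v_k)$ and
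first times $T_k$ at which $\io u_k^{n+1}=A+2$. On $(0,T_k)$ the estimates (\ref{cond1}) hold uniformly in $k$.
Since $\io u_k^{n+1}(\cdot,0)\le A+1$ for large $k$, the last of these estimates keeps $T_k$ away from zero.
We may thus assume that $T_k\to T_\infty\in(0,\infty]$. With $C$ and $\lambda$ from (\ref{cond1}), we choose
$0<t_1<t_2<T_\infty$ such that $\int_{t_1}^{T_\infty}Ce^{-\lambda t}dt<1$. Then
\begin{equation}\label{contra}
 \io u_k^{n+1}(\cdot,t)\ge A+1\qquad\mbox{for all } t\in(t_1,t_2)\mbox{ and all large } k .
\end{equation}
In $\Om\times(0,t_2)$, the functions $u_k$, $v_k$, $\frac1{v_k}$ and $\na v_k$ are uniformly bounded, and $\na u_k^2$
is bounded in $L^2$ by (\ref{test}) with $p=3$. By the H\"older estimates of \cite{PV}, a subsequence of $(u_k,v_k)$
converges locally uniformly in $\bom\times(0,t_2)$, and we may assume that $\na v_k$ converges weakly-$\star$ in
$L^\infty$. The limit is a locally bounded weak solution in $\Om\times(0,t_2)$ for the given data.
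By Lemma \ref{lem_known} (ii) it equals $(u,v)$, which contradicts (\ref{contra}). This proves (\ref{claim}).

By Lemma \ref{lem_cond}, all regular data with $d<\delta$ therefore have global classical solutions which satisfy
(\ref{cond1}) and (\ref{cond2}) uniformly. For general data with $d<\delta$, existence, uniqueness, (\ref{reg}) and
(\ref{bd}) follow by approximation as in the proof of Theorem \ref{theoA}.

Finally, take any sequence of data with $d\to0$. By Lemma \ref{lem_known} (iii), we can replace its $k$-th member by
regular data with $d<\delta$ in such a way that the data change by at most $\frac1k$ and the solution changes by at
most $\frac1k$ in $L^\infty(\Om\times(0,\infty))$. A second application of Lemma \ref{lem_known} (iii), now to these
regular data, yields the asserted uniform convergence.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{Ali} {\sc Alikakos, N.D.:} {\em $L^p$ bounds of solutions of reaction-diffusion equations.}
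 Comm. Partial Differential Equations {\bf 4}, 827--868 (1979)
\bibitem{DHW} {\sc De-Ji-Xiang-Mao, Huang, A., Wang, Y.:} {\em Stabilization of arbitrary structures in a
 three-dimensional doubly degenerate nutrient taxis system.} arXiv:2601.12218
\bibitem{FT} {\sc Friedman, A., Tello, J.I.:} {\em Stability of solutions of chemotaxis equations in reinforced
 random walks.} J. Math. Anal. Appl. {\bf 272}, 138--163 (2002)
\bibitem{HP} {\sc Hieber, M., Pr\"uss, J.:} {\em Heat kernels and maximal $L^p$-$L^q$ estimates for parabolic
 evolution equations.} Comm. Partial Differential Equations {\bf 22}, 1647--1669 (1997)
\bibitem{kawasaki} {\sc Kawasaki, K., Mochizuki, A., Matsushita, M., Umeda, T., Shigesada, N.:} {\em Modeling
 spatio-temporal patterns generated by Bacillus subtilis.} J. Theor. Biol. {\bf 188}, 177--185 (1997)
\bibitem{Le} {\sc Le, M.:} {\em $L^\infty$ bounds and asymptotic behavior in a doubly degenerate chemotaxis system
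 below six dimensions.} arXiv:2607.27949
\bibitem{LMP} {\sc Leyva, J.F., M\'alaga, C., Plaza, R.G.:} {\em The effects of nutrient chemotaxis on bacterial
 aggregation patterns with non-linear degenerate cross diffusion.} Physica A {\bf 392}, 5644--5662 (2013)
\bibitem{Li} {\sc Li, G.:} {\em Large-data global existence in a higher-dimensional doubly degenerate nutrient
 system.} J. Differential Equations {\bf 329}, 318--347 (2022)
\bibitem{LW} {\sc Li, G., Winkler, M.:} {\em Nonnegative solutions to a doubly degenerate nutrient taxis system.}
 Commun. Pure Appl. Anal. {\bf 21}, 687--704 (2022)
\bibitem{LY} {\sc Li, P., Yau, S.-T.:} {\em On the parabolic kernel of the Schr\"odinger operator.}
 Acta Math. {\bf 156}, 153--201 (1986)
\bibitem{Ni} {\sc Ni, L.:} {\em The entropy formula for linear heat equation.} J. Geom. Anal. {\bf 14}, 87--100 (2004)
\bibitem{Per} {\sc Perelman, G.:} {\em The entropy formula for the Ricci flow and its geometric applications.}
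 arXiv:math/0211159
\bibitem{PV} {\sc Porzio, M.M., Vespri, V.:} {\em H\"older estimates for local solutions of some doubly nonlinear
 degenerate parabolic equations.} J. Differential Equations {\bf 103}, 146--178 (1993)
\bibitem{SWY} {\sc Shi, F., Wang, W., Yang, G.:} {\em Global classical solutions for chemotaxis with signal
 consumption in bounded domains of arbitrary dimension.} arXiv:2612.03707
\bibitem{TY} {\sc Tran, B.-N., Yang, J.:} {\em Global weak solvability for doubly degenerate nutrient taxis system in
 physical dimension.} arXiv:2508.03268
\bibitem{W21} {\sc Winkler, M.:} {\em Does spatial homogeneity ultimately prevail in nutrient taxis systems?
 A paradigm for structure support by rapid diffusion decay in an autonomous parabolic flow.}
 Trans. Amer. Math. Soc. {\bf 374}, 219--268 (2021)
\bibitem{W22} {\sc Winkler, M.:} {\em Stabilization of arbitrary structures in a doubly degenerate reaction-diffusion
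 system modeling bacterial motion on a nutrient-poor agar.} Calc. Var. Partial Differential Equations {\bf 61}, 108 (2022)
\bibitem{W26} {\sc Winkler, M.:} {\em Uniqueness and large-time continuous dependence in a doubly degenerate nutrient
 taxis system.} arXiv:2610.36117
\bibitem{Wu} {\sc Wu, D.:} {\em The asymptotic behavior of solutions to a doubly degenerate chemotaxis-consumption
 system in the two-dimensional setting.} arXiv:2409.12083
\bibitem{ZL} {\sc Zhang, Z., Li, Y.:} {\em Boundedness in a two-dimensional doubly degenerate nutrient taxis system.}
 arXiv:2405.20637
\end{thebibliography}
}
\end{document}
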